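\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{{\cal K}}
\newcommand{\V}{{\cal V}}
\newcommand{\I}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Damage spreading in mean-field glasses: a sharp transition, its location and its critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two copies of the spherical $p$-spin glass, $p\ge3$, driven by thermal noises with cross-correlation $\K(Q)$. For symmetric interactions the damage spreading temperature $T_0$ has been known only through numerical extrapolations and the estimate $p-2\le 2(1-\kappa)T_0^2\le p$, where $\kappa=\K'(1)$. Starting from the mode-coupling equations we prove that the liquid phase contains exactly one transition, that
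\[
0<T_0^2-\frac{p-2}{2(1-\kappa)}-\frac12<\frac1{2(p-2)},
\]
and that the middle quantity equals $(1-\kappa)/(12p)+O(p^{-2})$. For identical noises this gives $T_0>\sqrt{(p-1)/2}$, which excludes the published numerical value for $p=4$. We also treat the full nonlinear problem. Whenever each copy is in equilibrium or relaxes to it, the overlap converges to a stationary function which does not depend on the initial damage. The transition is continuous, and the exponents of the order parameter and of the relaxation time both equal one. For fully asymmetric interactions we obtain $T_0$ and the asymptotic damage exactly.
\end{abstract}

\maketitle

\section{Introduction}

A supercooled liquid relaxes non-exponentially well before it falls out of equilibrium. In mode-coupling theory the cause is a memory kernel which depends on the correlation function itself. The schematic form of the theory is exact for the Langevin dynamics of the spherical $p$-spin glass \cite{CHS,CK}. This model is an ergodic liquid above a temperature $T_d$, and there the behavior of a single trajectory is well understood.

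Less is known about pairs of trajectories. In the damage spreading (DS) problem \cite{KA,DW}, two copies of a system start from different configurations and receive the same noise, and one asks whether they merge. The answer tells whether the state of the system is determined by the recent history of its heat bath.

Heerema and Ritort \cite{HR1,HR2} derived the DS equations of the $p$-spin model and found a transition at a temperature $T_0$ far above $T_d$. The linear case $p=2$ had been solved by Stariolo \cite{STA}. For noises with cross-correlation $\K(Q)$ and $\kappa=\K'(1)$, the main analytical result of Ref.~\cite{HR2} is
\be
\frac{p-2}{2(1-\kappa)}\le T_0^2\le\frac{p}{2(1-\kappa)} .
\label{old}
\ee
Its derivation assumes several monotonicity properties of the overlap. For identical noises, numerical extrapolation gave $T_0=1.04\pm0.02$ for $p=3$ and $T_0=1.13\pm0.02$ for $p=4$, with a relaxation exponent $\gamma=1.1\pm0.1$. It also indicated that the final damage does not depend on the initial one. Biroli \cite{BI} compared (\ref{old}) with the spectrum of instantaneous normal modes. Ritort \cite{RI} proposed that a Lyapunov exponent vanishes at $T_0$ and left the connection open. We know of no later improvement of (\ref{old}).

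Progress has come instead for fully asymmetric interactions, where the response has no memory. Sompolinsky, Crisanti and Sommers \cite{SCS} reduced the stability of a pair of trajectories in a random neural network to a Schr\"odinger problem. Schuecker, Goedeke and Helias \cite{SGH} added a common white noise and located the transition by building the zero mode from the derivative of the correlation function. Fournier and Urbani obtained explicit Lyapunov exponents for noiseless models with Gaussian random forces \cite{FU1}, and treated partially symmetric forces by numerical integration \cite{FU2}. With detailed balance the stability operator is nonlocal in time and its coefficients are not known in closed form, so these solutions do not carry over.

Our purpose is to treat the case of detailed balance analytically. We show that one eigenvalue decides the fate of any initial damage, large or small. We then show that this eigenvalue crosses one at a single temperature. Finally we reduce the width of the window (\ref{old}) from $1/(1-\kappa)$ to $1/[2(p-2)]$ and find $T_0^2$ up to $O(p^{-2})$. The main tools are two exact sum rules for the critical mode and a pair of differential inequalities for the mode-coupling equation. We take the $N\to\infty$ equations of Ref.~\cite{HR2} as our starting point and use no numerical integration.

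Section II defines the problem. Section III sets up the equations (III.A), analyzes their fixed points (III.B), locates $T_0$ (III.C), and treats the critical behavior (III.D) and the asymmetric model (III.E). Section IV concludes. The longer proofs are in three appendices.

\section{General setting of the DS problem}

The spins satisfy $\sum_{i=1}^N\sigma_i^2=N$. The energy is a centered Gaussian function with covariance $\overline{{\cal H}(\sigma){\cal H}(\tau)}=\frac N2(\sigma\cdot\tau/N)^p$, with $p\ge3$. Two copies evolve in the same landscape,
\be
\dot\sigma_i=-\partial_i{\cal H}(\sigma)-\mu\sigma_i+\eta_i,\qquad
\dot\tau_i=-\partial_i{\cal H}(\tau)-\mu\tau_i+\eta'_i ,
\ee
where $\mu$ enforces the constraint. We write $C(t,s)$ and $R(t,s)$ for the correlation and response of one copy. The overlap is $Q(t,s)=N^{-1}\sum_i\langle\sigma_i(t)\tau_i(s)\rangle$. Each noise is white with variance $2T$, and
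$\langle\eta_i(t)\eta'_j(s)\rangle=2T\K(Q(t,t))\delta_{ij}\delta(t-s)$.
The damage and its asymptotic value are
\be
D(t)=\frac{1-Q(t,t)}2,\qquad D_\infty=\lim_{t\to\infty}\lim_{N\to\infty}D(t).
\ee

We consider cross-correlations of the form
\be
\K(q)=\sum_{n\ge0}a_nq^n,\qquad a_n\ge0,\qquad \K(1)=1,\qquad \kappa=\K'(1)<1,\qquad \K''(1)<\infty .
\label{K}
\ee
By Schoenberg's theorem \cite{SCH}, $a_n\ge0$ is the condition for $\K$ to be a covariance on spheres of every dimension, so that the noise can be defined for any number of copies. The condition $\kappa<1$ makes zero damage stable at infinite temperature, and it implies $a_0>0$. Identical noises correspond to $\K=1$ and $\kappa=0$.

We take $T>T_d$ and use two classes of initial condition.

\emph{Equilibrium start.} Both copies are in equilibrium at all times. They coincide up to time $-t_1$ and receive independent noises during $[-t_1,0]$. The parameter $0<t_1\le\infty$ sets the initial damage. The value $t_1=\infty$ means two independent equilibrium configurations, as in Ref.~\cite{HR2}.

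\emph{Random start.} The copies start from random configurations with overlap $q_0\in[-1,1)$. In this case only, we assume that a single copy equilibrates:
\be
C(s+t,s)\to C(t),\qquad R(s+t,s)\to R(t)\qquad(s\to\infty),
\label{E}
\ee
uniformly for bounded $t\ge0$, where $C(t)$ and $R(t)$ are the equilibrium functions. This is the standard description of the phase $T>T_d$. It is also assumed in Ref.~\cite{HR2}, and it has been proved at sufficiently high temperature \cite{DGM}. We make no assumption about the overlap.

\section{Damage spreading in the mode-coupling equations}

\subsection{Dynamical equations}

We measure time in units of $1/T$ and set
\be
k=p-1,\qquad m=\frac p{2T^2}.
\ee
For a random start the equations of Ref.~\cite{HR2}, written for either ordering of $t$ and $s$, are
\begin{align}
[\partial_t+\mu(t)]R(t,s)-\int_0^t\Sigma(t,u)R(u,s)\,du&=\delta(t-s),\\
[\partial_t+\mu(t)]Q(t,s)-\int_0^t\Sigma(t,u)Q(u,s)\,du&=2\K(Q(t,t))R(s,t)+m\int_0^sR(s,v)Q^k(t,v)\,dv,
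\end{align}
with $\Sigma=kmC^{k-1}R$. The function $C$ is the solution with $q_0=1$. Since $R$ is the Green function of the left-hand side,
\be
Q=P+\I[Q],\qquad
\I[Q](t,s)=\int_0^t\!du\int_0^s\!dv\,R(t,u)R(s,v)\bigl[2\K(Q(u,u))\delta(u-v)+mQ^k(u,v)\bigr].
\label{volt}
\ee
Here $P=q_0P_1$ with $P_1=R(t,0)R(s,0)$, and $C=P_1+\I[C]$. Both $R$ and $C$ are positive. Indeed $R>0$ as long as $C\ge0$, and then $C\ge P_1>0$.

For an equilibrium start the integrals begin at $-\infty$. Equation (\ref{volt}) still holds if $P$ denotes the contribution of $\min(u,v)<0$, and $P_1$ denotes the same contribution to $C$. Then $0\le P\le P_1$ and $P(0,0)<P_1(0,0)$. Equation (\ref{volt}) is of Volterra type, so its unique solution is obtained by iteration. The map $\I$ is increasing on nonnegative functions, so $0\le P\le P_1$ implies $0\le Q\le C$.

Let $(f\star g)(t)=\int_0^tf(t-u)g(u)\,du$. In equilibrium $R=-\dot C$, $\mu=1+m$, $C(0)=R(0)=1$, and
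\be
C-R=R\star M,\qquad \dot R=-\mu R+\Sigma\star R,
\label{mct}
\ee
where
\be
M=mC^k,\qquad V=kmC^{k-1},\qquad \Sigma=VR=-\dot M .
\ee
We use the following known facts \cite{GS,FV}. Equation (\ref{mct}) has a unique solution, which is a positive mixture of decaying exponentials. For $T>T_d$, that is for $m<m_d=k^k/(k-1)^{k-1}$, it decays exponentially. Hence $C$ and $R$ are positive, decreasing and log-convex. In particular
\be
\theta(t)=\frac{R(t)}{C(t)}\quad\text{decreases from }1,\qquad \phi(t)=1-\theta(t)\quad\text{increases from }0 .
\ee
The function $\phi$ measures the departure from free exponential relaxation.

We extend $C,R,M,V,\Sigma$ to even functions. We write $*$ for convolution on the whole line and $(f,g)=\int_{-\infty}^\infty fg\,dt$. Define
\be
G(t)=\int_0^\infty R(u)R(u+|t|)\,du .
\ee
This kernel is positive, positive definite and decreasing in $|t|$. It satisfies
\be
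C=G*(2\delta+M),\qquad R=G*(2\mu\delta-\Sigma).
\label{ids}
\ee
To see this, take Laplace transforms in (\ref{mct}). They give $1/\tilde R=1+z+z\tilde M=z+\mu-\tilde\Sigma$ and $\tilde C=(1-\tilde R)/z$. For imaginary $z$ it follows that ${\rm Re}\,\tilde C=|\tilde R|^2\,{\rm Re}(1+\tilde M)$ and ${\rm Re}\,\tilde R=|\tilde R|^2\,{\rm Re}(\mu-\tilde\Sigma)$. The Fourier transform of $G$ is $|\tilde R|^2$, which proves (\ref{ids}).

\subsection{Fixed points and independence of the initial damage}

A stationary overlap $Q(t-s)$ must satisfy
\be
Q=\cT[Q]\equiv G*\bigl[2\K(Q(0))\delta+mQ^k\bigr].
\label{fp}
\ee
By (\ref{ids}), $Q=C$ is a solution. The iterates $\cT^n[0]$ increase to the smallest nonnegative solution, which we call $Q_*$.

The linearization of $\cT$ at $C$ is
\be
\cL g=G*(\V g),\qquad \V=V+2\kappa\delta .
\ee
On $L^2(\V\,dt)$ this operator is compact, self-adjoint and nonnegative, and its kernel is strictly positive. By the Perron--Jentzsch theorem its largest eigenvalue $\rho$ is simple and has a positive eigenfunction $h$. We normalize $h(0)=1$. Products and convolutions of nonnegative even functions decreasing in $|t|$ are again of this kind. Since $h\propto\lim\rho^{-n}\cL^n1$, the function $h$ is even and decreasing in $|t|$.

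\medskip
\noindent\textbf{Result 1.} \emph{For every initial condition of Section II, $Q(s+t,s)\to Q_*(t)$ as $s\to\infty$. If $\rho\le1$, then $Q_*=C$ and $D_\infty=0$. If $\rho>1$, then $D_\infty=[1-Q_*(0)]/2>0$, and $Q_*$ and $C$ are the only solutions of (\ref{fp}) with $0\le Q\le C$.}
\medskip

We classify the fixed points here and prove convergence in Appendix A. The method is the classical one for concave positive operators \cite{KR,BO}. Put $\Delta=C-Q$ and $\cS[\Delta]=C-\cT[C-\Delta]$. Then $\cS$ is increasing, its largest fixed point is $\Delta_*=C-Q_*$, and
\be
\cS[\Delta]=G*(\Psi_\Delta\Delta),\qquad
\Psi_\Delta=2\,\frac{1-\K(1-\Delta(0))}{\Delta(0)}\,\delta+m\,\frac{C^k-(C-\Delta)^k}{\Delta}.
\ee
By convexity $\Psi_\Delta$ decreases with $\Delta$ from $\Psi_0=\V$, and its second term decreases strictly. A nonzero fixed point is positive everywhere, because $G>0$.

If $\Delta_*\ne0$, then $\Delta_*<\cL\Delta_*$. Pairing with $\V h$ gives $\rho>1$.

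Conversely, let $\rho>1$. For large $L$ the restriction of $\cL$ to $[-L,L]$ has a top eigenvalue $\rho_L>1$. Let $h_L$ be its positive eigenfunction, extended by zero. On $[-L,L]$ we have $\cS[\varepsilon h_L]=\varepsilon\rho_Lh_L\,(1+O(\varepsilon))$, so
\be
\cS[\varepsilon h_L]\ge\varepsilon h_L\qquad\text{for all small }\varepsilon>0 .
\label{sub}
\ee
Iteration gives $\Delta_*\ge\varepsilon h_L$.

Finally, let $\Delta\le\Delta_*$ be any nonzero fixed point. The symmetry of $G$ gives $(\Delta_*,\Psi_\Delta\Delta)=(\Delta,\Psi_{\Delta_*}\Delta_*)$. Thus $\int\Delta\Delta_*(\Psi_\Delta-\Psi_{\Delta_*})\,dt=0$, which forces $\Delta=\Delta_*$.

Result 1 establishes that $D_\infty$ is an order parameter in the liquid phase. It also shows that the overlap becomes time-translation invariant, a possibility which the numerical results of Ref.~\cite{HR2} had seemed to disfavor.

\subsection{Uniqueness of $T_0$: lower and upper bound}

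Suppose that $\rho=1$. Pair $h=G*(\V h)$ with $2\delta+M$ and with $2\mu\delta-\Sigma$, and use (\ref{ids}). Since $VC=kM$ and $\Sigma=kM\theta$, we obtain two sum rules,
\be
(k-1)\int_0^\infty Mh\,dt=1-\kappa,\qquad 2k\int_0^\infty M\theta h\,dt=1-\kappa+m .
\label{sum}
\ee
Their ratio gives an exact formula for the transition temperature,
\be
T_0^2=\frac{p-2}{2(1-\kappa)}+\frac km\,\bar\phi,\qquad
\bar\phi=\frac{\int_0^\infty Mh\phi\,dt}{\int_0^\infty Mh\,dt}.
\label{exact}
\ee
The first term is the lower bound in (\ref{old}). The second comes from the non-exponential relaxation of the liquid.

\medskip
\noindent\textbf{Result 2.} \emph{For every $p\ge3$ and $0\le\kappa<1$ there is a single temperature $T_0>T_d$ at which $\rho=1$. One has $\rho<1$ for $T>T_0$, $\rho>1$ for $T_d<T<T_0$, and $d\rho/dT<0$ at $T_0$. Moreover}
\be
\frac{p-2}{2(1-\kappa)}+\frac12<T_0^2<\frac{p-2}{2(1-\kappa)}+\frac12+\frac1{2(p-2)} .
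\label{new}
\ee
\emph{For $p=3$ and $\kappa=0$ one has in addition $T_0^2<6/5$. As $p\to\infty$ at fixed $\kappa$,}
\be
T_0^2=\frac{p-2}{2(1-\kappa)}+\frac12+\frac{1-\kappa}{12p}+O(p^{-2}).
\label{asym}
\ee

The bounds and the expansion are proved in Appendix B, and uniqueness in Appendix C. By (\ref{asym}), the constant $1/2$ in the lower bound cannot be increased. The temperature $T_0$ depends on $\K$ only through $\kappa$. It increases strictly with $\kappa$, because $\rho$ does.

For identical noises the values of $T_0$ compare as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$p$ & bounds (\ref{old}) & Result 2 & numerical estimate \cite{HR2}\\ \hline
3 & $0.707$--$1.225$ & $1.000$--$1.096$ & $1.04\pm0.02$\\
4 & $1.000$--$1.415$ & $1.224$--$1.323$ & $1.13\pm0.02$\\
10 & $2.000$--$2.237$ & $2.121$--$2.137$ &
\end{tabular}
\end{center}
The estimate for $p=3$ agrees with our bounds, and the one for $p=4$ is excluded. Heerema and Ritort had cautioned that their series for $p=4$ was shorter and less accurate.

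\subsection{Critical behavior}

\noindent\textbf{Result 3.} \emph{As $T\uparrow T_0$, $D_\infty\sim c_1(T_0-T)$. The Lyapunov exponent $\lambda$ of the linearized equations changes sign at $T_0$, with $\lambda\sim c_2(T_0-T)$. Both constants are positive and finite.}
\medskip

For the first statement, note that $\Delta_*/\sup\Delta_*$ is the convolution of $G$ with a measure lying between $0$ and $\V$. Near $T_0$ these functions are therefore uniformly Lipschitz and decay exponentially at a uniform rate. They thus have uniformly convergent subsequences as $T\uparrow T_0$.

Any limit of $\Delta_*$ is a fixed point at $T_0$, and so vanishes by Result 1. Any limit of $\Delta_*/\sup\Delta_*$ then solves $g=\cL g$, and so equals $h$.

Pairing $\Delta_*=\cS[\Delta_*]$ with $\V h$ gives
$(\rho-1)(h,\V\Delta_*)=\rho\,(h,[\V-\Psi_{\Delta_*}]\Delta_*)$.
Expanding $\Psi$ to first order, we find
\be
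D_\infty\sim(\rho-1)\,\frac{(h,\V h)}{2\K''(1)+mk(k-1)\,(C^{k-2},h^3)},
\ee
with the fraction evaluated at $T_0$. By Result 2, $\rho-1$ vanishes linearly.

For the second statement, insert $C-Q=e^{\lambda(t+s)}g(t-s)$ in the linearized equilibrium equation. It becomes $g=G_\lambda*(\V g)$, where $G_\lambda$ is defined like $G$ with $R(t)$ replaced by $e^{-\lambda t}R(t)$. The Lyapunov exponent is the value of $\lambda$ for which the top eigenvalue of this operator equals one. Since $\partial_\lambda G_\lambda<0$ pointwise, that eigenvalue has a strictly negative $\lambda$-derivative. Result 2 and the implicit function theorem give the claim.

This establishes the connection proposed in Ref.~\cite{RI}. The linear relaxation time $1/(2|\lambda|)$ diverges with exponent $\gamma=1$.

\subsection{The asymmetric case}

For fully asymmetric couplings ($\alpha=0$ in Ref.~\cite{HR2}) the term $\Sigma$ is absent, and the stationary response is $R(t)=e^{-\mu t}$. The proof of Result 1 uses only positivity, decay of the kernels and $C=\cT[C]$. It therefore applies at every $T>0$, with the decaying stationary solution in place of equilibrium.

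Equation (\ref{fp}) now reads $-\ddot Q+\mu^2Q=2\K(q)\delta+mQ^k$, with $q=Q(0)$. As in Refs.~\cite{SCS,SGH}, it has a first integral and a jump condition,
\be
\dot Q^2=\mu^2Q^2-Q^p/T^2,\qquad \dot Q(0^+)=-\K(q).
\ee
For $Q=C$ they give $\mu^2=1+T^{-2}$, that is $\mu=\sqrt{1+T^2}$ in the original units. For $0<q<1$ they give
\be
T^2=\frac{q^2-q^p}{\K(q)^2-q^2},\qquad D_\infty=\frac{1-q}2 .
\label{alpha0}
\ee
Conversely, each root $q\in(0,1)$ yields the fixed point $Q(t)=C(|t|+t_q)$, where $C(t_q)=q$. By Result 1 there is at most one root for each $T$. The right-hand side of (\ref{alpha0}) is therefore monotone in $q$, and its limit at $q=1$ gives
\be
T_0^2=\frac{p-2}{2(1-\kappa)} .
\ee
Comparison with (\ref{new}) shows that detailed balance raises $T_0^2$ by more than $1/2$, and by exactly $1/2$ in the limit of large $p$.

For $\K=1$ these results prove the values of $\mu$ and $T_0$ conjectured in Ref.~\cite{HR2}. They also prove the conjecture $q=T$ for $p=4$. For $p=3$ the conjectured form $q=T+(2-\sqrt2)T^2$ is only approximate. The exact value is $q=\frac T2\bigl(T+\sqrt{T^2+4}\bigr)$.

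\section{Conclusions}

The liquid phase of the spherical $p$-spin glass has one DS transition for each cross-correlation of the form (\ref{K}). Infinitesimal and finite damage start to spread at the same temperature, so there is no hysteresis. The order parameter and the Lyapunov exponent vanish linearly there. For identical noises, $T_0^2=(p-1)/2+1/(12p)+O(p^{-2})$.

The eigenvalue $\rho$ is built from the equilibrium correlation function of one copy. No count of saddles or metastable states is needed to determine $T_0$.

Several questions remain. We have no closed expression for $T_0$ at finite $p$ with symmetric couplings. For a random start our convergence result relies on the single-copy property (\ref{E}), although the value of $T_0$ does not. We have not treated the aging phase $T\le T_d$. Equation (\ref{volt}) and its positivity remain valid there, and may help to decide whether the initial damage is still forgotten.

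\appendix

\section{}

In this appendix we prove the convergence stated in Result 1. Let $X(t,s)$ be continuous, with $0\le X\le C$. We claim that, as $s\to\infty$:
\begin{itemize}
\item[(a)] if $X\ge\I[X]$, then $\liminf X(s+t,s)\ge Q_*(t)$;
\item[(b)] if $X\le P_1+\I[X]$ and $X\not\equiv C$, then $\limsup X(s+t,s)\le Q_*(t)$.
\end{itemize}

For (a), Fatou's lemma and (\ref{E}) show that the lower limit $\underline X$ satisfies $\underline X\ge\cT[\underline X]$. Hence $\underline X\ge\cT^n[0]$ for all $n$.

Claim (b) is immediate if $\rho\le1$, so let $\rho>1$. The function $\Delta=C-X$ satisfies
\be
\Delta\ge\I[C]-\I[C-\Delta],
\label{super}
\ee
where the integrand on the right is nonnegative and increasing in $\Delta$. Since $R>0$ and $\Delta\not\equiv0$, we have $\Delta(t,s)>0$ once both arguments are large.

Take $h_L$ as in (\ref{sub}). Write $\cL h_L$ as a double integral over the lags $t-u$ and $s-v$, and keep only lags in $[1/n,n]$. By Dini's theorem, for large $n$ the truncated integral exceeds $\frac12(1+\rho_L)h_L$ on $[-L,L]$. By (\ref{E}) and (\ref{super}), the following then holds for all large $s$, all $|t-s|\le L$ and all small $\varepsilon$:
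\be
\Delta(u,v)\ge\varepsilon h_L(u-v)\ \text{ for }\ s-n\le v\le s-\tfrac1n
\quad\Longrightarrow\quad \Delta(t,s)\ge\varepsilon h_L(t-s).
\ee
Fix a large $s_0$. Choose $\varepsilon$ so small that $\Delta\ge\varepsilon h_L$ on the compact set $s_0-n\le v\le s_0$, $|u-v|\le L$. Induction in steps of $1/n$ extends this inequality to all later times.

The lower limit $\underline\Delta(t)=\liminf\Delta(s+t,s)$ therefore satisfies $\underline\Delta\ge\varepsilon h_L$. By Fatou's lemma it also satisfies $\underline\Delta\ge\cS[\underline\Delta]$. The iterates $\cS^n[\underline\Delta]$ decrease to a fixed point, which is nonzero by (\ref{sub}) and hence equals $\Delta_*$. So $\underline\Delta\ge\Delta_*$, which is (b).

For an equilibrium start, and for a random start with $0\le q_0<1$, both claims apply to $X=Q$. This proves convergence in those cases.

It remains to treat $-1\le q_0<0$. Iteration of (\ref{volt}) gives $Q=\sum_nQ_nq_0^n$, with $Q_n\ge0$ and $\sum_nQ_n=C$. For $t,s>0$ the coefficients $Q_0,Q_1,Q_2$ are strictly positive, because $a_0>0$, $P_1>0$ and $k\ge2$. The terms $n=1$ and $n=2$ have opposite signs, so
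\[
X=Q_0+|Q-Q_0|<C .
\]
For every power $j$ we have $|Q^j-Q_0^j|\le X^j-Q_0^j$. Together with $Q_0=\I[Q_0]$ this gives $X\le P_1+\I[X]$. By (b), $\limsup X\le Q_*$. But $Q_0$ is the solution with $q_0=0$, so $Q_0\to Q_*$. Hence $Q-Q_0\to0$.

\section{}

In this appendix we prove that every root of $\rho=1$ satisfies the estimates of Result 2.

\subsection*{1. Differential inequalities}

We use the variable $\ell=-\ln C$, for which $d\ell=\theta\,dt$. From (\ref{mct}),
\be
\frac{d\phi}{d\ell}=m+\phi-\frac{\Sigma\star R}{R}.
\label{ode}
\ee
Fix $t$, and for $0\le s\le t$ define
\[
\omega(s)=\int_0^sM(u)\,\frac{R(t-u)}{R(t)}\,du .
\]
Log-convexity of $R$ gives $R(t-u)/R(t)\le R(s-u)/R(s)$. Hence $\omega(s)\le(R\star M)(s)/R(s)=1/\theta(s)-1$, with equality at $s=t$. It follows that
\[
\theta(t)\le\theta(s)\le\frac1{1+\omega(s)} .
\]
Since $(\Sigma\star R)(t)/R(t)=k\int_0^t\theta(s)\,d\omega(s)$, we obtain
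\be
k\phi\le\frac{\Sigma\star R}{R}\le k\ln\frac1\theta .
\label{log}
\ee
Now use $-\ln(1-\phi)\le\phi+\phi^2/[2(1-\phi)]$. Equations (\ref{ode}) and (\ref{log}) give
\be
m-(k-1)\phi-\frac{k\phi^2}{2(1-\phi)}\le\frac{d\phi}{d\ell}\le m-(k-1)\phi .
\label{di}
\ee
The second inequality integrates to
\be
\phi\le\frac m{k-1}\,(1-C^{k-1}).
\label{phimax}
\ee

\subsection*{2. Lower bound}

The lower bound in (\ref{new}) corresponds to
\be
m_+=\frac{p(1-\kappa)}{k-\kappa}\le\frac pk\le\frac32<m_d,
\qquad\text{equivalently}\qquad 1-\kappa=\frac{(k-1)m_+}{p-m_+}.
\label{mplus}
\ee
We show that $\rho>1$ whenever $m_+\le m<m_d$.

Let $g=G*\nu$, with $\nu$ a finite signed measure. The Cauchy--Schwarz inequality for the kernel $G$ gives
$(g,\V g)^2\le(\nu,g)\,(\V g,G*\V g)\le(\nu,g)\,\rho\,(g,\V g)$. Thus
\be
(g,\V g)\le\rho\,(\nu,g).
\label{var}
\ee
We choose $g=C-aR$. By (\ref{ids}), $\nu=2(1-a\mu)\delta+M+a\Sigma$.

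Let $E$ denote the average with weight $pe^{-p\ell}d\ell$. Put $b=m/p$, $A=E[\phi/(1-\phi)]$ and $B=E[\phi]$. The integrals of $MC$, $MR$, $\Sigma C$ and $\Sigma R$ over $t>0$ are $b(1+A)$, $b$, $kb$ and $kb(1-B)$. Therefore
\begin{align*}
\tfrac12(\nu,g)&=(1-a)^2(1+b)+b(A+ka^2B),\\
\tfrac12(g,\V g)&=(1-a)^2(\kappa+kb)+kb(A-a^2B).
\end{align*}
Suppose that $\rho\le1$ and $m\ge m_+$. Then (\ref{var}) implies, for every $a$,
\be
J\equiv(k-1)A-2ka^2B\le(1-a)^2\Bigl[\frac{1-\kappa}b-(k-1)\Bigr]\le(1-a)^2(1-\kappa).
\label{stab}
\ee
We shall find an $a$ which violates this.

By (\ref{di}) we have $\phi\ge\varphi$, where
\be
\frac{d\varphi}{d\ell}=m_+-(k-1)\varphi-\frac{k\varphi^2}{2(1-\varphi)},\qquad\varphi(0)=0 .
\label{cmp}
\ee
Put $v=E[\varphi]$, $r=E[\varphi^2]$, $w=E[\varphi^2/(1-\varphi)]$ and $\xi=w/v$. Average (\ref{cmp}), and also its product with $\varphi$. Integration by parts gives
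\be
v=\frac{2m_+}{k(4+\xi)},\qquad \bigl(k-\tfrac12\bigr)r=m_+v-\tfrac k2w .
\label{mom}
\ee
The Cauchy--Schwarz inequality gives
\[
w^2\le E\Bigl[\frac{\varphi}{1-\varphi}\Bigr]\,E\Bigl[\frac{\varphi^3}{1-\varphi}\Bigr]=(v+w)(w-r),
\]
so $r\le vw/(v+w)$. With (\ref{mom}) this yields
\be
m_+\le\Gamma(\xi)\equiv\bigl(k-\tfrac12\bigr)\frac\xi{1+\xi}+\frac{k\xi}2 .
\ee
The function $\Gamma$ is increasing, and $\Gamma(1/(k-1))>3/2$. So the root $\xi_0$ of $\Gamma(\xi_0)=m_+$ satisfies $\xi_0\le\xi$ and $0<\xi_0<1/(k-1)$.

Take $a=(k-1)(1+\xi_0)/(2k)$. Then $a<1/2$, so $2ka^2<k-1$. The function $(k-1)\phi/(1-\phi)-2ka^2\phi$ is therefore increasing in $\phi$, and
\be
J\ge\frac{2m_+}k\,\frac{(k-1)(1+\xi)-2ka^2}{4+\xi}\ge\frac{4m_+a(1-a)}{4+\xi_0}.
\ee
In the last step we replaced $\xi$ by $\xi_0$, which is allowed because the middle expression increases with $\xi$.

By (\ref{mplus}), the last expression exceeds $(1-a)^2(1-\kappa)$ exactly when the left-hand side of the following identity is positive:
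\be
p-\Gamma(\xi_0)-\Bigl(1+\frac{\xi_0}4\Bigr)\Bigl(\frac{2k}{1+\xi_0}-k+1\Bigr)=\frac{p\,\xi_0(1-\xi_0)}{4(1+\xi_0)} .
\ee
It is positive, since $0<\xi_0<1$. This contradicts (\ref{stab}). Every root of $\rho=1$ therefore has $m<m_+$.

\subsection*{3. Upper bound}

Let $I=\int_0^\infty C^kdt$, and note that $\int_0^\infty C^k\theta\,dt=1/k$. Since $h$ decreases and $\phi$ increases, Chebyshev's integral inequality gives
\be
\bar\phi\le1-\frac1{kI}.
\label{cheb}
\ee
Put $\epsilon=m/(k-1)$. By (\ref{exact}), the upper bound in (\ref{new}) follows once we show
\be
kI=\int_0^1\frac{kc^{k-1}}\theta\,dc<\frac1{1-\epsilon/2},
\label{goal}
\ee
where $\theta$ is regarded as an increasing function of $c=C(t)$.

For $k=2$, integration of (\ref{mct}) gives $\int_0^1dc/\theta=\int_0^\infty C\,dt=1+mI$. Chebyshev's inequality gives $2I<1+mI$, which is (\ref{goal}).

For $k\ge3$, the condition $m<p/k$ implies $\epsilon<2/k$. By (\ref{phimax}), $kI$ is at most the average of $1/(1-\epsilon Y)$, where $Y=1-c^{k-1}$ has density proportional to $(1-Y)^{1/(k-1)}$ on $[0,1]$. It suffices to show that $(Y-\frac12)/(1-\epsilon Y)$ has a negative average. Pair the points $Y=(1\pm z)/2$. The negative contribution dominates if
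\[
{\rm artanh}\,\frac{\epsilon z}{2-\epsilon}<\frac{{\rm artanh}\,z}{k-1}\qquad(0<z<1).
\]
This holds because ${\rm artanh}$ is convex on $[0,1)$ and $\epsilon/(2-\epsilon)<1/(k-1)$.

Now let $p=3$ and $\kappa=0$. At a root, (\ref{exact}) and (\ref{cheb}) give $(1+m)I\ge2$. We estimate $I$ at $m=5/4$, where (\ref{phimax}) reads $\theta\ge(5c-1)/4$. Chebyshev's inequality gives $\int_0^{1/2}(c-\frac14)\,dc/\theta\le0$, so
\[
I-\frac{1+mI}4=\int_0^1\frac{c-\frac14}\theta\,dc\le\int_{1/2}^1\frac{4c-1}{5c-1}\,dc=\frac25-\frac1{25}\ln\frac83 .
\]
Since $\ln(8/3)>35/36$, this gives $I<8/9$, and hence $(1+m)I<2$. The function $C$ increases with $m$, as shown at the start of Appendix C. So there is no root with $m\le5/4$, and $T_0^2=3/(2m)<6/5$.

\subsection*{4. Large $p$}

At a root, (\ref{new}) gives $m=1-\kappa+O(1/k)$. Put $x=kt$ and $y=1-e^{-x}$. By (\ref{di}) and (\ref{phimax}), uniformly in $t$,
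\be
k\phi=my+O(1/k),\qquad k\ell=x\,[1+O(1/k)].
\ee
Equation (\ref{ode}) can be written as $d\phi/d\ell=m-(k-1)\phi-{\cal E}$, with
\be
{\cal E}=k\int_0^t[\phi(t)-\phi(s)]\,M(s)\,\frac{R(t-s)}{R(t)}\,ds=\frac{m^2y^2}{2k}+O(k^{-2}).
\ee
The error is uniform in $t$ because $1\le R(t-s)/R(t)\le e^{\mu s}$.

Let $E_0$ denote the average with weight $ke^{-k\ell}d\ell$. Up to corrections $O(1/k)$, under $E_0$ the variable $x$ is a unit exponential and $y$ is uniform on $[0,1]$. Integration by parts gives $(2k-1)E_0[\phi]=m-E_0[{\cal E}]$. Hence
\be
\frac kmE_0[\phi]=\frac12+\frac1{4k}-\frac m{12k}+O(k^{-2}).
\label{e0}
\ee

We also need $h$ to first order. The definition of $G$ gives $\dot G(0^+)=-1/2$ and $|\dot G|\le1/2$. It also gives $0\le\ddot G(t)\le-\dot R(t)\le\mu$ for $t>0$. The measure $\V h$ has total mass $O(1)$. So $h=G*(\V h)$ implies $h=1+O(t)$ and $\ddot h=-\V h+O(1)$. Integrating the last relation gives $-\dot h=\kappa+my+O((1+x)/k)$ for $t>0$. A second integration gives
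\be
\frac h\theta=1+\frac{2my-x}k+O\Bigl(\frac{1+x^2}{k^2}\Bigr).
\ee

Now $\bar\phi=E_0[\phi h/\theta]/E_0[h/\theta]$. To leading order ${\rm Var}(y)=1/12$ and ${\rm Cov}(x,y)=1/4$. Therefore
\[
\frac km\bar\phi=\frac kmE_0[\phi]+\frac1k\Bigl(\frac m6-\frac14\Bigr)+O(k^{-2})=\frac12+\frac m{12k}+O(k^{-2}).
\]
With (\ref{exact}) this proves (\ref{asym}).

\section{}

In this appendix we prove that $\rho=1$ has exactly one root. This needs an argument because cooling strengthens $V$ but also spreads out $G$. We show that the first effect dominates at every root.

\subsection*{1. Dependence of $C$ on the temperature}

On bounded time intervals the solution of the Volterra equation (\ref{mct}) is smooth in $m$. Put $Z=m\,\partial_mC$ and $U=m\,\partial_mM$. Differentiation of (\ref{mct}) gives
\be
U=M+VZ,\qquad W\equiv R\star U,\qquad Z=R\star W .
\ee
All the kernels are positive, so $U,W,Z\ge0$. In particular $C$ increases with $m$. We claim that
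\be
W(t)<m/3\qquad\text{for all }t,\text{ if }m\le3/2 .
\label{W}
\ee

Log-convexity gives $C(u)C(t-u)\le C(t)$. With $c=C(t)$ it follows that
\be
(R\star C^j)(t)\le\int_c^1(c/z)^j\,dz .
\label{nwu}
\ee
For $j=1,\frac32,2$ the right-hand side equals $c\ln(1/c)$, $2(c-c^{3/2})$ and $c(1-c)$. The maxima of these are $1/e$, $8/27$ and $1/4$.

We have $W(0)=0$. Suppose that $W$ first reaches $m/3$ at time $t_*$. On $[0,t_*]$ we then have $Z\le\frac m3(1-C)\le\frac12(1-C)$. Bernoulli's inequality gives
\be
U\le m\bigl[C^k+\tfrac k2C^{k-1}(1-C)\bigr]\le mC^{k/2}.
\label{U}
\ee
We derive a contradiction in each of three cases.

\emph{Case $k\ge3$.} Equations (\ref{nwu}) and (\ref{U}) give $W(t_*)\le8m/27<m/3$.

\emph{Case $k=2$, $m\le1$.} Here $Z\le(1-C)/3$, so $U\le m(C^2+2C)/3$. Hence $W(t_*)\le m\bigl(\frac1{12}+\frac2{3e}\bigr)<m/3$.

\emph{Case $k=2$, $1\le m\le3/2$.} On $[0,t_*]$, (\ref{nwu}) and (\ref{U}) give
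\[
W\le mC\ln(1/C)\le\tfrac m2(1-C^2)=\tfrac12(m-M).
\]
Convolving with $R$ and using (\ref{mct}), we get $2Z\le m(1-C)-C+R$. Therefore
\[
U\le m^2C(1-C)+mCR\le\frac{m^2}4+\frac\Sigma2 .
\]
Let $c=C(t_*)$. By (\ref{log}) and $\theta\ln(1/\theta)\le1/e$,
\be
W(t_*)\le\frac{m^2}4(1-c)+\frac ce .
\label{last}
\ee
We next restrict $c$. At $t_*$ we have
\[
0\le\dot W=U-\mu W+\Sigma\star W\le U-W\le mc-m/3,
\]
so $c\ge1/3$. Also $U\le m$ gives $W(t_*)\le m(1-c)$, so $c\le2/3$.

The bound (\ref{last}) is linear in $c$. At $c=1/3$ it is below $m/3$ because $m(2-m)\ge3/4>2/e$. At $c=2/3$ it is below $m/3$ because $m(4-m)\ge3>8/e$. This proves (\ref{W}).

\subsection*{2. The derivative of $\rho$}

For $m\le3/2$, (\ref{W}) gives $U\le M+V/2$. Hence $U$, $W$, $Z$, $\dot W$ and $\dot Z$ decay exponentially, uniformly in $m$. It follows that $\cL$, acting on bounded continuous functions, is continuously differentiable in $m$. So is its simple eigenvalue $\rho$.

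At a root, first-order perturbation theory gives
\be
m\frac{d\rho}{dm}\,(h,\V h)=(h,[m\partial_mV]\,h)+(\V h,[m\partial_mG]*\V h).
\label{hf}
\ee

\emph{First term.} Since $Z\ge0$, we have $m\partial_mV\ge V$. Put $\Lambda=k(1-\kappa)/(k-1)$. The first sum rule in (\ref{sum}) reads $\int_0^\infty VCh\,dt=\Lambda$. Inequality (\ref{var}) with $g=C$ reads $\int_0^\infty VC^2dt\le\Lambda$. By the Cauchy--Schwarz inequality, $\int_0^\infty Vh^2dt\ge\Lambda$. Therefore
\be
\frac{(h,Vh)}{(h,\V h)}\ge\frac\Lambda{\Lambda+\kappa}=\frac{km_+}p .
\ee

\emph{Second term.} We have $m\partial_mR=-\dot Z=-R\star\dot W$. Thus $m\partial_mG=-G*\dot W$, with $\dot W$ extended to an even function. Let $\chi=h*(\V h)$. This function is even, decreases in $|t|$, and has $\chi(0)=(h,\V h)$. By (\ref{W}), the second term in (\ref{hf}) equals
\be
-2\int_0^\infty\dot W\chi\,dt=2\int_0^\infty W\,d\chi\ge-\frac{2m}3\,(h,\V h).
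\ee

Every root has $m<m_+$, and $k/p\ge2/3$. Hence at every root
\be
m\frac{d\rho}{dm}\ge\frac{km_+}p-\frac{2m}3>0 .
\ee

Finally, $G(0)=\int_0^\infty R^2dt\le\int_0^\infty RC\,dt=1/2$. Bounding $\rho$ by the trace of $\cL$ gives $\rho\le\kappa+km\int_0^\infty C\,dt$, which is less than one for small $m$. By Appendix B, $\rho>1$ for $m_+\le m<m_d$. So a root exists. Since $\rho$ crosses one upward at every root, there is only one. This completes the proof of Result 2.

\end{document}
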